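# Invariant Tori for Nosé–Hoover Oscillators Beyond Weak Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a positive-definite quadratic potential on $\mathbf R^n$ with distinct frequencies, the largest being $\omega$. Couple it to a Nosé–Hoover thermostat of mass $Q$ and temperature $T$, and put $a=nT/(Q\omega^2)$. We prove that the flow has a positive-measure set of invariant tori, and so is not ergodic, for all but finitely many $a\le 3/2$ and for all $a\ge3$ outside a discrete set. The same holds at low temperature near any non-degenerate minimum, with distinct frequencies, of a smooth potential. Legoll, Luskin & Moeckel proved the harmonic case with $n=1$ and $a$ sufficiently small.

## 1. Introduction

Constant-temperature molecular dynamics replaces canonical averages by time averages along a single orbit. The thermostat of Nosé [15] and Hoover [9] uses the flow

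$$\dot q=p,\qquad \dot p=-\nabla V(q)-\xi p,\qquad Q\dot\xi=|p|^2-nT, \tag{1}$$

where $q,p\in\mathbf R^n$ are mass-weighted coordinates and Boltzmann's constant is $1$. This flow preserves the density $\exp(-(\tfrac12|p|^2+V+\tfrac12Q\xi^2)/T)$, and the method presupposes that it is ergodic.

For the harmonic oscillator, Posch, Hoover & Vesely [18] observed invariant tori numerically at moderate values of $Q$. Legoll, Luskin & Moeckel [10] proved that tori exist when $n=1$ and $Q$ exceeds an unspecified threshold. They left moderate masses open, and Butler [5, §7] asks for a better understanding of the threshold.

Most later proofs also need a small parameter. Weak coupling is treated in [2, 4, 5, 11, 12], and high temperature on a flat torus in [3]. An exception is [5, Theorem 1.2], which obtains tori for almost every mass for a class of rotationally invariant systems on surfaces. The results below need neither a small coupling nor a continuous symmetry.

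### 1.1. Elliptic fixed points & the twist condition

Let a $C^\infty$ symplectic map in dimension $2n$ have a fixed point with eigenvalues $e^{\pm i\theta_j}$, $\theta\in\mathbf R^n$. Assume that $k\cdot\theta\notin2\pi\mathbf Z$ whenever $k\in\mathbf Z^n$ and $0<|k|=\sum|k_j|\le4$. The map then has a Birkhoff normal form

$$z_j\mapsto z_j\exp i\Big(\theta_j+\sum_l b_{jl}|z_l|^2\Big)+O(|z|^4).$$

We use the following standard result; see [1, Appendix 8] and, for the smooth case, [6, 17].

**KAM theorem.** *If $\det b\ne0$, then every neighbourhood of the fixed point contains a positive-measure set of invariant $n$-tori.*

### 1.2. The thermostated harmonic oscillator

The *frequencies* of $V$ at a non-degenerate minimum are the square roots of the eigenvalues of its Hessian. If $\omega$ is the largest, define the *coupling*

$$a=\frac{nT}{Q\omega^2}.$$

It is customary to write $Q=nTt_0^2$, where $t_0$ is the response time of the thermostat. Then $a=(\omega t_0)^{-2}$, so the range $a\le3/2$ includes every response time $t_0\ge1/\omega$.

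**Theorem 1.1.** *Let $n\ge1$ and let $V$ be a positive-definite quadratic form with distinct frequencies. There is a set $\mathcal X\subset(0,\infty)$, depending only on their ratios, such that:*

1. *$\mathcal X\cap(0,A]$ is finite for every $A>0$;*
2. *if $a\in(0,3/2]\cup[3,\infty)$ and $a\notin\mathcal X$, then (1) has a bounded, positive-measure set of invariant $(n+1)$-tori. In particular, it is not ergodic.*

If two frequencies coincide, the sign of the corresponding angular momentum is conserved and ergodicity fails for every $a$ (see [7]). Hence every positive-definite harmonic system is non-ergodic for all but finitely many masses $Q\ge\frac23nT/\omega^2$.

The theorem does not cover $3/2<a<3$. Nor does it locate $\mathcal X$, so it does not decide a prescribed value such as $a=1$.

### 1.3. The fundamental orbit

After rescaling, motion in the fastest normal mode obeys

$$q'=p,\qquad p'=-q-\xi p,\qquad \xi'=a(p^2-1). \tag{2}$$

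A *fundamental arc* is a solution of (2) on an interval $[0,\tau]$ with

$$q(0)=\xi(0)=0,\qquad p(\tau)=\xi(\tau)=0,\qquad p,\xi>0\ \text{ on }(0,\tau).$$

By reflection it extends to an orbit of period $4\tau$, the *fundamental orbit*.

**Theorem 1.2.** *For each $a>0$ there is exactly one fundamental arc, and it depends analytically on $a$. If $V$ is as in Theorem 1.1 and $a\notin(3/2,3)$, then the fundamental orbit is linearly stable in $\mathbf R^{2n+1}$.*

This theorem has no exceptional set. Existence results for periodic orbits of (2) appear in [19]; the points at issue here are uniqueness and stability. They are proved in §4 by Sturm comparison with four explicit functions.

In §5 we compute $\det b$ for small $a$ and continue it meromorphically to all $a>0$. The first step of that computation is the averaging of [10, 11]. Butler [3] verifies non-degeneracy for a thermostat by a fourth-order normal form at an elliptic invariant set, as we do. Analytic dependence of Birkhoff coefficients on a parameter is a familiar device; see, for example, [16].

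### 1.4. The low-temperature limit

**Theorem 1.3.** *Let $V$ be $C^\infty$, with a non-degenerate local minimum at which the frequencies are distinct. Fix $a$ as in Theorem 1.1(2) for the quadratic part of $V$ there, and put $Q=nT/(a\omega^2)$. For all sufficiently small $T$, the flow (1) has a bounded, positive-measure set of invariant $(n+1)$-tori.*

Theorems 1.1 and 1.3 are proved in §5.2.

## 2. Terminology and Notation

Diagonalize the quadratic form $V$ and replace $(q,p,\xi,t)$ by $(\sqrt{nT}\,q/\omega,\ \sqrt{nT}\,p,\ \omega\xi,\ t/\omega)$. Then (1) becomes

$$q_j'=p_j,\qquad p_j'=-\omega_j^2q_j-\xi p_j,\qquad \xi'=a(|p|^2-1), \tag{3}$$

with $1=\omega_1>\dots>\omega_n>0$. It commutes with the maps $S_j$ that change the sign of $(q_j,p_j)$. It reduces to (2) when $q_j=p_j=0$ for $j\ge2$.

Consider Nosé's Hamiltonian

$$\frac{|P|^2}{2\sigma^2}+V(q)+\frac a2p_\sigma^2+\log\sigma .$$

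Its zero level is parameterized by $(q,p,\xi)$ through $P=\sigma p$ and $p_\sigma=\xi/a$. On this level, the thermostated vector field is $\sigma$ times the Hamiltonian one. Return maps are therefore symplectic, for a form that depends analytically on $a$.

On a fundamental orbit, $q$ and $\xi$ are odd and $p$ is even about $t=0$. About $t=\tau$, $p$ and $\xi$ are odd and $q$ is even. So the orbit at time $t+2\tau$ is the image under $S_1$ of the orbit at time $t$.

Let $M=M_a$ be the local map of the section $\{q_1=0\}$ that follows the flow for a time near $2\tau$, back to the section, and then applies $S_1$. It is symplectic, it fixes the initial point of the orbit, and $M^2$ is the return map. Its derivative at the fixed point is block diagonal, with a block $M_1$ in the variables $(p_1,\xi)$ and blocks $M_j$ in $(q_j,p_j)$ for $j\ge2$. A block is *elliptic* if its eigenvalues are $e^{\pm i\theta_j}$ with $0<\theta_j<\pi$.

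In §§3–4, $q$ and $p$ are scalars. Along a fundamental arc put

$$s=\exp\int_0^t\xi,\qquad w=\frac qp,\qquad \kappa=w+\xi,\qquad x=\kappa w,$$

$$r^2=p^2+q^2,\qquad \Delta=r^2+\xi pq=p^2(1+x).$$

These functions are positive on $(0,\tau)$, and $\Delta>0$ on $[0,\tau]$. We repeatedly use

$$\begin{gathered}p'=-\kappa p,\qquad w'=1+x,\qquad \kappa'=1+x+\xi',\qquad \xi''=-2a\kappa p^2,\\ (sp)'=-sq,\qquad (r^2)'=-2\xi p^2,\qquad (s\Delta)'=s\xi'pq.\end{gathered} \tag{4}$$

In particular, $\xi$ is strictly concave, so $p(0)>1$. Both $p$ and $\xi$ have simple zeros at $\tau$.

## 3. The Fundamental Arc

**Lemma 3.1.** *A fundamental arc exists for every $a>0$.*

*Proof.* For $p_0>1$, start at $(0,p_0,0)$ and let $t_1$ be the first positive zero of $p\xi$. On $(0,t_1)$, $q$ increases, $p'<-q$ and $\xi''<0$. So $t_1$ is finite, and whichever of $p,\xi$ vanishes at $t_1$ has a simple zero. The sets

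$$\mathcal A=\{p_0>1:p(t_1)>0\},\qquad \mathcal B=\{p_0>1:\xi(t_1)>0\}$$

are thus open and disjoint. Their complement in $(1,\infty)$ parameterizes the fundamental arcs.

For $p_0=1$ one has $\xi=-at^3/3+O(t^4)$, so $\mathcal A$ contains every $p_0>1$ close to $1$. By connectedness, it suffices to show that $\mathcal A$ is bounded.

Let $p_0\in\mathcal A$. Since $(ap-\xi q)'=-p(apq+(a+1)\xi)<0$ and $\xi(t_1)=0$, we have $\xi q<ap$ on $[0,t_1]$. The angle $\chi=\arg(p-1+i\xi/\sqrt a)\in[0,\pi]$ satisfies

$$\chi'=\sqrt a\,\frac{(p+1)(p-1)^2+(p\xi^2+q\xi)/a}{(p-1)^2+\xi^2/a}\ge\sqrt a\,q',$$

so $q\le\pi/\sqrt a$. Let $t_2<t_1$ be the time at which $\xi$ is maximal, so that $p(t_2)=1$. Then

$$p_0-1=\int_0^{q(t_2)}\Big(\frac qp+\xi\Big)dq\le\frac{q(t_2)^2}2+\xi(t_2)q(t_2)\le\frac{\pi^2}{2a}+a.\qquad\square$$

**Lemma 3.2.** *Along any fundamental arc, let $q_*=q(\tau)$ and $u=q/q_*$. On $(0,\tau)$:*

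1. *$g=\xi/(pq)$ is non-decreasing, and $\xi w\le au^2$;*
2. *$\xi'w<\xi$;*
3. *$\xi^2+3\xi w+3>a(3-p^2)$;*
4. *$x\le \bar x(u):=au^2/(1-e^{-a(1-u^2)})$.*

*Proof.* (1) The function $g$ is analytic and positive on $[0,\tau]$, is even about $\tau$, and has $g(\tau)=a/q_*^2$. Hence

$$h:=q^2g'=\xi'w+\xi x-\xi$$

vanishes at both ends. By (4), $h'=\xi x'-2ax$ and $x'=h+2\kappa(1+w^2)$. These combine to give

$$(h/s)'=2x\,(gr^2-a)/s.$$

At a negative minimum of $h/s$ we would have $gr^2=a$ and $g'<0$. Since $r$ decreases, $(h/s)''<0$ there, which is impossible. So $h\ge0$, and $\xi w=gq^2\le au^2$.

(2) The function $\xi-\xi'w$ vanishes at $0$ and has derivative $ax(1+p^2)>0$.

(3) The function $p\,(\xi^2+3\xi w+3+a(p^2-3))$ vanishes at $\tau$ and has derivative $-p\,(3w+\xi(\xi'+\kappa\xi))$. This is negative, because $w(\xi'+\kappa\xi)=h+\xi>0$.

(4) With $q$ as the variable, $d(s^2p^2)/dq=-2qs^2$ and $d\log s/dq=gq$. By part (1), with $g=g(q)$,

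$$p^2\ge\int_q^{q_*}2y\,e^{g(y^2-q^2)}\,dy=\frac{e^{g(q_*^2-q^2)}-1}{g}.$$

Therefore $x=gq^2+q^2/p^2\le gq^2/(1-e^{-g(q_*^2-q^2)})$. The right side increases with $g$, and $g\le a/q_*^2$. $\square$

**Lemma 3.3.** *Every fundamental arc has $\tau<\pi/2$. As $a\to0$, uniformly on the arc,*

$$\tau=\tfrac\pi2+O(a),\qquad p+iq=\sqrt2\,e^{it}+O(a),\qquad \xi=\tfrac a2\sin2t+O(a^2).$$

*Proof.* The angle $\varphi=\arg(p+iq)$ runs from $0$ to $\pi/2$ with $\varphi'=1+\xi\sin\varphi\cos\varphi$, so $\tau<\pi/2$. From $\xi'\ge-a$ and $\xi(\tau)=0$ we get $\xi\le a\tau$. Hence $\varphi=t+O(a)$ and $r=p(0)(1+O(a))$. The identity $\int_0^\tau p^2=\tau$ gives $p(0)^2=2+O(a)$, and integrating $\xi'$ gives the last claim. $\square$

## 4. Linear Stability

Each block $M_j$ will be written as the time-$2\tau$ map of a planar linear system whose diagonal coefficients are odd about $\tau$ and whose off-diagonal coefficients are even. Let $\Phi$ be the fundamental matrix of such a system, with $\Phi(0)$ the identity, and let $\Gamma=\operatorname{diag}(1,-1)$. Reflection gives $\Phi(2\tau)=\Gamma\Phi(\tau)^{-1}\Gamma\Phi(\tau)$. So $\det\Phi(2\tau)=1$ and

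$$\tfrac12\operatorname{tr}\Phi(2\tau)=\frac{AD+BC}{AD-BC},\qquad\text{where }\Phi(\tau)=\begin{pmatrix}A&B\\C&D\end{pmatrix}. \tag{5}$$

Thus the block is elliptic exactly when $ABCD<0$.

### 4.1. The slower modes

**Lemma 4.1.** *For $j\ge2$, the block $M_j$ is elliptic for every $a>0$.*

*Proof.* The variational equation is $X''+\xi X'+\omega_j^2X=0$. The angle $\varphi=\arg(X'+iX)$ obeys

$$\varphi'=\cos^2\varphi+\omega_j^2\sin^2\varphi+\xi\sin\varphi\cos\varphi .$$

It crosses multiples of $\pi/2$ only upwards.

Suppose $\varphi(0)=0$. Comparison with frequency $1$, whose solution is $q$, gives $0<\varphi(\tau)<\pi/2$. Suppose instead $\varphi(0)=\pi/2$. Since $\varphi'\le1$ in the second quadrant and $\tau<\pi/2$, we get $\pi/2<\varphi(\tau)<\pi$. Hence $A,B,D>0>C$. $\square$

### 4.2. The thermostat mode

For a solution $(\delta q,\delta p,\delta\xi)$ of the variational equation of (2), set

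$$U=s(p\,\delta p-p'\delta q),\qquad W=s\big(\Delta\,\delta\xi+\xi'(q\,\delta p-p\,\delta q)\big).$$

Differentiation gives $U'=sp(\xi'\delta q-p\,\delta\xi)$ and $(s(q\,\delta p-p\,\delta q))'=-spq\,\delta\xi$. With (4), this yields

$$U'=\frac{\xi'pq}{\Delta}\,U-\frac{p^2}{\Delta}\,W,\qquad W'=2ap^2U. \tag{6}$$

The forms $U,W$ vanish on the flow direction and are invariant under $S_1$. At $t=0$ they are coordinates on $\{\delta q=0\}$, and $s(2\tau)=1$. Hence $M_1$ is conjugate to the time-$2\tau$ map of (6).

Let $(U_e,W_e)$ and $(U_o,W_o)$ be the solutions with initial values $(1,0)$ and $(0,1)$. On $[0,\tau)$, every solution satisfies $L_1U=0$ and $L_2W=0$, where

$$L_1f=\Big(\frac{f'}{sp^2}\Big)'+\frac{a(1+p^2)}{sp^2}f,\qquad L_2f=\Big(\frac{f'}{s\Delta p^2}\Big)'+\frac{2ap^2}{s\Delta^2}f.$$

To see this, differentiate $U'/(sp^2)=\xi'\delta q/p-\delta\xi$ and $W'/(s\Delta p^2)=2aU/(s\Delta)$.

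The operators are singular at $\tau$, so we record the form of the Sturm–Picone comparison that is needed.

**Lemma 4.2.** *Let $(L,y)$ be $(L_1,U)$ or $(L_2,W)$ for a solution of (6), with $y>0$ for small $t>0$. Let $f$ be analytic on $[0,\tau]$ and positive on $(0,\tau)$, with $yf'-fy'=0$ at $t=0$.*

1. *If $f=O(p^2)$ at $\tau$ and $Lf<0$ on $(0,\tau)$, then $y>0$ on $(0,\tau]$.*
2. *If $f=O(p^3)$ at $\tau$, $y(0)>0$ and $\int_0^\tau fLf>0$, then $y$ has a zero in $(0,\tau)$.*

*Proof.* Let $\varrho$ be $sp^2$ or $s\Delta p^2$, respectively, and let $R=(yf'-fy')/\varrho$. Then $R(0)=0$ and $R'=yLf$.

(1) If $y$ has a first zero $t_1\in(0,\tau]$, then $R$ decreases strictly on $(0,t_1)$. If $t_1<\tau$, this contradicts $R(t_1)=-fy'/\varrho\ge0$. If $t_1=\tau$, then (6) gives $y'=O(p^2)$ and $y=O(p^3)$. So $R\to0$ at $\tau$, again a contradiction.

(2) If $y>0$ on $[0,\tau)$, then $(fR/y)'=fLf+\varrho R^2/y^2$. Since $y$ is analytic at $\tau$, $y'/y=O(1/p)$, so $fR/y$ vanishes at both ends. Hence $\int fLf\le0$. $\square$

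**Lemma 4.3.** *On $(0,\tau)$,*

$$L_1(s\xi p)=-2aq-(1+2x)\,\xi/p, \tag{7}$$

$$L_1(s^2p^3)=sp\,(2a-3-2\xi w), \tag{8}$$

$$L_2(qp^2)=-\frac{qp^2}{s\Delta^2}\big[\,2(1+x)^2+3\kappa/w+3\kappa^2+a(p^2-3)\,\big], \tag{9}$$

$$L_2(sp^3)=-\frac{p^3}{\Delta^2}\big[\,(1+x)(3+\xi w)-2a-\xi'w^2\,\big]. \tag{10}$$

*Proof.* In (7) and (8), $f'/(sp^2)$ equals $\xi'/p-\xi q/p^2$ and $-s(3q+\xi p)$, respectively. Differentiate these using (4).

For the other two, put $\gamma=-f'/f$. Then

$$L_2f=-\frac f{s\Delta^2}\big[(1+x)(\gamma'+2\kappa\gamma-\gamma^2)-2ap^2-\xi'w\gamma\big].$$

For $f=qp^2$ we have $\gamma=2\kappa-1/w$ and $\gamma'+2\kappa\gamma-\gamma^2=2(1+x)+3\kappa/w+2\xi'$. For $f=sp^3$ we have $\gamma=3w+2\xi$ and $\gamma'+2\kappa\gamma-\gamma^2=3+\xi w+2\xi'$. Substitute these and use $\xi'=a(p^2-1)$. $\square$

**Lemma 4.4.** *For any fundamental arc:*

1. *$U_o<0<W_e$ on $(0,\tau]$;*
2. *if $a\le3/2$, then $U_e(\tau)>0$ and $W_o(\tau)>0$;*
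3. *if $a\ge3$, then $U_e(\tau)<0$ and $W_o(\tau)<0$.*

*Proof.* (1) The right side of (7) is negative. So is that of (9), by Lemma 3.2(3), because $\kappa/w\ge1$ and $3\kappa^2\ge\xi^2+3\xi w$. Both test functions vanish at $0$. Apply Lemma 4.2(1) to $-U_o$ and $W_e$.

(2) The functions $U_e$, $W_o$, $s^2p^3$ and $sp^3$ have zero derivative at $0$. For $a\le3/2$, the right side of (8) is negative. The bracket in (10) exceeds $3-2a+w(\xi-\xi'w)$, which is positive by Lemma 3.2(2). Apply Lemma 4.2(1) again.

(3) We use the same two test functions in Lemma 4.2(2). Note that $p\,dt=q_*\,du$ and that $sp$ is decreasing. For $f=s^2p^3$, Lemma 3.2(1) and Chebyshev's integral inequality give

$$\int_0^\tau fL_1f\,dt\ge q_*\int_0^1(sp)^3(2a-3-2au^2)\,du\ge q_*\Big(\frac{4a}3-3\Big)\int_0^1(sp)^3du>0.$$

Now take $f=sp^3$, and write $v=1/(1+x)$. The bracket in (10), multiplied by $v^2$, equals $1+2v-2av^2-w^2v^2\kappa'$. Also

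$$(sqpv)'=sp^2\,(2v-1-w^2v-w^2v^2\kappa').$$

Since $sqpv$ vanishes at both ends,

$$\int_0^\tau fL_2f\,dt=\int_0^\tau sp^2\,(2av^2-2-w^2v)\,dt. \tag{11}$$

To bound the last term, integrate the identities

$$(sqp)'=s(p^2-q^2),\qquad \Big(\frac{sq^3p}{r^2}\Big)'=s\Big(\frac{4q^2p^2}{r^2}-q^2\Big)+\frac{2s\xi q^3p^3}{r^4}.$$

As $w^2v=q^2/\Delta\le q^2/r^2$, they give $\int sp^2w^2v\le\frac14\int sq^2=\frac14\int sp^2$.

For the first term, $\bar x$ is increasing, so Lemma 3.2(4) and Chebyshev's inequality give

$$\int_0^\tau sp^2v^2\,dt\ \ge\ \int_0^1\frac{du}{(1+\bar x)^2}\cdot\int_0^\tau sp^2\,dt.$$

Restrict the $u$-integral to $u=\sqrt{3/a}\,y$ with $0\le y\le1$. Because $a\ge3$,

$$2a\int_0^1\frac{du}{(1+\bar x)^2}\ge6J,\qquad J=\int_0^1\frac{dy}{(1+3y^2\Lambda(y))^2},\qquad \Lambda(y)=\frac1{1-e^{-3(1-y^2)}}.$$

We estimate $J$ by Jensen's inequality on four subintervals.

| interval | $[0,\frac15]$ | $[\frac15,\frac25]$ | $[\frac25,\frac35]$ | $[\frac35,\frac45]$ |
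|---|---|---|---|---|
| upper bound for $\Lambda$ | $1.06$ | $1.09$ | $1.18$ | $1.52$ |
| mean of $3y^2$ | $1/25$ | $7/25$ | $19/25$ | $37/25$ |
| lower bound for the mean of the integrand | $0.920$ | $0.587$ | $0.277$ | $0.094$ |

Hence $J\ge1.878/5>3/8$, and (11) is at least $(6J-\frac94)\int sp^2>0$.

So $U_e$ and $W_o$ each vanish somewhere in $(0,\tau)$. By (6),

$$\Big(\frac{U_e}{U_o}\Big)'=\frac{p^2\det\Phi}{\Delta U_o^2}>0,\qquad \Big(\frac{W_o}{W_e}\Big)'=-\frac{2ap^2\det\Phi}{W_e^2}<0$$

on $(0,\tau)$. Together with part (1), this gives the stated signs at $\tau$. $\square$

*Proof of Theorem 1.2.* Near the initial value $p_0$ of a fundamental arc, let $G(p_0,a)$ be the value of $\xi$ at the first zero of $p$. This function is analytic. At the arc, the variation with initial value $(0,1,0)$ gives

$$\frac{\partial G}{\partial p_0}=\delta\xi(\tau)-\frac a{q_*}\delta p(\tau)=\frac{p_0W_e(\tau)}{s(\tau)q_*^2}>0.$$

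In the notation of Lemma 3.1, points just below $p_0$ therefore lie in $\mathcal A$, and points just above lie in $\mathcal B$. So the initial values of fundamental arcs form a closed discrete subset of $(1,\infty)$. Two consecutive ones would bound an interval contained in $\mathcal A\cup\mathcal B$ and meeting both sets, which is impossible. This proves uniqueness, and the implicit function theorem gives analyticity.

If $a\notin(3/2,3)$, then (5) and Lemmas 4.1 and 4.4 show that every block $M_j$ is elliptic. $\square$

**Remark 4.5.** By Lemma 4.4, $U_e(\tau)$ vanishes for some $a\in(3/2,3)$, and there $M_1$ has the eigenvalue $-1$. So $M_1$ is not elliptic for all $a$.

## 5. The Twist

### 5.1. Weak coupling

**Lemma 5.1.** *For all sufficiently small $a>0$, the angles of $M_a$ satisfy $k\cdot\theta\notin\pi\mathbf Z$ for $0<|k|\le4$, and $\det b\ne0$.*

**Remark 5.2.** The $\omega_j$ need only be distinct. Resonances such as $\omega_2=2\omega_3$ are allowed.

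*Proof.* **Step 1: averaging to second order.** Put $\varepsilon=\sqrt a$, $\zeta=\xi/\varepsilon$ and $\eta_j=p_j+i\omega_jq_j$. Then (3) reads

$$\eta_j'=i\omega_j\eta_j-\tfrac12\varepsilon\zeta(\eta_j+\bar\eta_j),\qquad \zeta'=\varepsilon\Big(\tfrac14\sum_l(\eta_l+\bar\eta_l)^2-1\Big).$$

The substitution

$$\eta_j\to\eta_j-\frac{i\varepsilon\zeta\bar\eta_j}{4\omega_j},\qquad \zeta\to\zeta+\varepsilon\sum_l\frac{\eta_l^2-\bar\eta_l^2}{8i\omega_l}$$

removes the oscillating terms of order $\varepsilon$. The oscillating terms of order $\varepsilon^2$ have frequencies $\pm2\omega_l$, $\pm2(\omega_j+\omega_l)$, or $2(\omega_l-\omega_j)$ with $l\ne j$. None is zero, so a second polynomial substitution removes them. Both substitutions commute with every $S_j$.

The surviving terms of order $\varepsilon^2$ come from inserting the first substitution into $-\frac12\varepsilon\zeta\bar\eta_j$. With $E_j=|\eta_j|^2/2$ and $E=\sum E_j$, we obtain

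$$\eta_j'=\Big(i\omega_j-\frac{\varepsilon\zeta}2+i\varepsilon^2\frac{E_j-\zeta^2}{8\omega_j}\Big)\eta_j+O(\varepsilon^3),\qquad \zeta'=\varepsilon(E-1)+O(\varepsilon^3). \tag{12}$$

We work in a fixed small neighbourhood of the circle $E_1=1$, $\zeta=\eta_2=\dots=\eta_n=0$. The remainders are analytic, so the same bounds hold for their derivatives.

**Step 2: the truncated system.** Drop the remainders in (12). The ratios $I_j=E_j/E$, $j\ge2$, are then constant. The pair $(\log E,\zeta)$ moves in the potential $e^y-1-y$, with energy

$$I_1=\tfrac12\zeta^2+E-1-\log E.$$

By the normal form of an analytic centre, there is a real-analytic coordinate $z_1\in\mathbf C$ on this plane with $|z_1|^2=I_1$ and $z_1'=i\varepsilon\varpi(I_1)z_1$. The frequency of $y''+y+c_2y^2+c_3y^3+\dots=0$ at energy $I_1$ is $1+(\frac34c_3-\frac56c_2^2)I_1+O(I_1^2)$. Hence $\varpi=1-I_1/12+O(I_1^2)$.

Over one oscillation, $E$ has mean $1$ and $\zeta^2$ has a mean $\mu(I_1)$, with $\mu(0)=0$. Both $\varepsilon(E-1)$ and $\varepsilon(\zeta^2-\mu)$ are time derivatives of real-analytic functions of $z_1$.

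Take $\varphi=\arg\eta_1$ and $z_j=\eta_j/\sqrt{2E}$ for $j\ge2$. Correct their phases by $O(\varepsilon)$, using those two functions, so that they rotate uniformly. In these coordinates $I_j=|z_j|^2$, and the full system is

$$\varphi'=\Omega_0(I)+O(\varepsilon^3),\qquad z_j'=i\Omega_j(I)z_j+O(\varepsilon^3),$$

where

$$\Omega_0=1+\frac{\varepsilon^2}8\Big(1-\sum_{l\ge2}I_l-\mu\Big),\qquad \Omega_1=\varepsilon\varpi,\qquad \Omega_j=\omega_j+\varepsilon^2\frac{I_j-\mu}{8\omega_j}\quad(j\ge2).$$

Here $S_1$ acts by $\varphi\mapsto\varphi+\pi$, and $S_j$ acts by $z_j\mapsto-z_j$ for $j\ge2$. The map from $\varphi=0$ to $\varphi=\pi$ is

$$z_j\mapsto z_je^{i\Theta_j(I)}+O(\varepsilon^3),\qquad \Theta_j=\pi\Omega_j/\Omega_0. \tag{13}$$

Apply the implicit function theorem on the invariant $z_1$-plane to the displacement of (13) divided by $\varepsilon$. It gives a unique fixed point in a fixed neighbourhood of $0$, and this point is $O(\varepsilon^2)$. By Lemma 3.3 it lies on the fundamental orbit. So (13) is locally conjugate to $M_a$, and

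$$\theta_1=\pi\varepsilon+O(\varepsilon^3),\qquad \theta_j=\pi\omega_j(1-\varepsilon^2/8)+O(\varepsilon^3)\quad(j\ge2). \tag{14}$$

**Step 3: non-resonance.** It suffices to show that each $k\cdot\theta$ has the form $c_0+c\,\varepsilon^m+o(\varepsilon^m)$ with $c\neq0$ and $m\ge1$. This follows from (14) unless

$$k_1=0\qquad\text{and}\qquad\sum_{j\ge2}k_j\omega_j=0. \tag{15}$$

For this case we need one more term of $\theta_j$. In the equation of Lemma 4.1, write $X'+i\omega_jX=s^{-1/2}e^{i\omega_jt}Y$. Then $Y'=-\frac12\xi e^{-2i\omega_jt}\bar Y$, and Picard iteration gives

$$\cos\theta_j=\cos2\omega_j\tau+\frac14\iint_{0<t_2<t_1<2\tau}\xi(t_1)\xi(t_2)\cos\big(2\omega_j(\tau-t_1+t_2)\big)\,dt_2\,dt_1+O(a^4).$$

By Lemma 3.3, the double integral equals $-\frac{\pi}{16}a^2F(\omega_j)\sin\pi\omega_j+O(a^3)$, where $F(y)=y/(1-y^2)$. Therefore

$$\theta_j=2\tau\omega_j+\frac{\pi a^2}{64}F(\omega_j)+O(a^3).$$

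A relation (15) with $0<|k|\le4$ either expresses one frequency as a sum of two or three, or equates the sums of two disjoint pairs (repetition within a sum is allowed). On $[0,1)$, $F$ is strictly convex and $F(0)=0$. So $\sum k_jF(\omega_j)\ne0$ in both cases, as required.

**Step 4: the determinant.** Translate the fixed point of (13) to $0$ and diagonalize the linear part, block by block. Both changes differ from the identity by $O(\varepsilon^2)$, since the two eigenvalues of each block are separated by at least a multiple of $\varepsilon$. The nonlinear terms of (13) are $O(\varepsilon)$, so their Taylor coefficients change by $O(\varepsilon^3)$. In particular, the quadratic coefficients are $O(\varepsilon^3)$.

By the symmetries $S_j$, removing the quadratic terms involves only divisors $e^{i\alpha}-1$ with $\alpha=\pm\theta_1$, $\pm3\theta_1$ or $\pm\theta_1\pm2\theta_j$. These are bounded below by a multiple of $\varepsilon$, so the cubic coefficients change by $O(\varepsilon^5)$. Up to non-zero factors from the symplectic normalization of the coordinates,

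$$b_{jl}=\frac{\partial\Theta_j}{\partial I_l}(0)+O(\varepsilon^3).$$

Divide the first row by $\pi\varepsilon$ and the others by $\pi\varepsilon^2/8$. As $\varepsilon\to0$, the matrix tends to

$$\begin{pmatrix}-\frac1{12}&0\\ *&\big(\delta_{jl}/\omega_j+\omega_j\big)_{j,l\ge2}\end{pmatrix}.$$

Its determinant is $-\frac1{12}\big(1+\sum_{j\ge2}\omega_j^2\big)\big/\prod_{j\ge2}\omega_j\neq0$. $\square$

### 5.2. Continuation in the coupling

*Proof of Theorem 1.1.* By Theorem 1.2, the Taylor coefficients of $M_a$ and the symplectic form at the fixed point are analytic on all of $0<a<\infty$. Let $\lambda_j^{\pm1}$ be the eigenvalues of $M_j$, and put

$$\mathcal R(a)=\prod_{0<|k|\le4}\big(\lambda_1^{2k_1}\cdots\lambda_n^{2k_n}-1\big).$$

This product is invariant under each inversion $\lambda_j\mapsto\lambda_j^{-1}$, so it is a polynomial in the traces of the blocks. Hence $\mathcal R$ is analytic. By Lemma 5.1 it is non-zero for small $a$, so its zeros are isolated.

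Where $\mathcal R\neq0$, the twist determinant can be defined without assuming ellipticity. Choose complex linear coordinates $(z_j,z_j^*)$ that diagonalize the blocks and in which the symplectic form at the fixed point is $\sum dz_j\wedge dz_j^*$. A change of variables tangent to the identity brings $M_a$ to the form

$$z_j\mapsto\lambda_jz_j\Big(1+\sum_l\beta_{jl}z_lz_l^*\Big),\qquad z_j^*\mapsto\lambda_j^{-1}z_j^*\Big(1-\sum_l\beta_{jl}z_lz_l^*\Big),$$

up to terms of degree $4$. There are no resonant quadratic terms, so $\beta$ does not depend on which such change is used, symplectic or not.

The linear coordinates are unique up to the changes $(z_j,z_j^*)\mapsto(cz_j,z_j^*/c)$ and $(z_j,z_j^*)\mapsto(z_j^*,-z_j)$. The first preserves $\beta$. The second changes the sign of one row and one column. Thus $\mathcal D(a)=\det\beta$ is well defined. In the elliptic case it vanishes exactly when $\det b$ does.

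We claim that $\mathcal D$ is meromorphic near every $a_0>0$. The eigenvalues are holomorphic in $\sqrt{a-a_0}$. Since $\mathcal R\not\equiv0$, normalized eigenvectors can be chosen meromorphic in that variable, and no divisor in the normalization vanishes identically. The entries of $\beta$ are rational in these data and the Taylor coefficients. So $\mathcal D$ is meromorphic in $\sqrt{a-a_0}$. It is independent of all choices, hence single-valued, and so it is meromorphic in $a$.

By Lemma 5.1 and the connectedness of $(0,\infty)$, $\mathcal D$ vanishes identically on no interval. Let $\mathcal X$ be the set of zeros of $\mathcal R$ and of $\mathcal D$. It has no accumulation point in $(0,\infty)$, and by Lemma 5.1 it omits an interval $(0,\delta)$. This proves part (1).

Now let $a\notin(3/2,3)\cup\mathcal X$. All blocks of $M_a$ are elliptic. The return map $M_a^2$ has angles $2\theta$, with no resonance of order at most $4$, and its twist matrix $2b$ is non-singular. The KAM theorem gives a positive-measure set of invariant $n$-tori in the section. Their flow-outs form a bounded invariant set of positive measure. The invariant density is everywhere positive, so the flow is not ergodic. $\square$

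*Proof of Theorem 1.3.* Place the minimum at $0$, with $V(0)=0$. The rescaling of §2 gives the thermostat with coupling $a$ and potential

$$V_T(q)=\frac{V(\sqrt{nT}\,q/\omega)}{nT}.$$

As $T\to0$, $V_T$ tends to $\frac12\sum\omega_j^2q_j^2$ in $C^\infty$ on compact sets. So the return map near the fundamental orbit tends to $M_a^2$ in $C^\infty$, and the symplectic forms converge too.

The eigenvalues of $M_a^2$ are simple, non-real and of modulus one. The fixed point therefore persists and remains elliptic. Non-resonance up to order $4$ and $\det b\neq0$ are open conditions on the $3$-jet. Hence the KAM theorem applies for all small $T$. $\square$

## 6. Conclusion

The invariant tori of the Nosé–Hoover thermostat are not confined to weak coupling or to one degree of freedom. For harmonic systems with distinct frequencies, they surround the fastest normal mode for all couplings outside $(3/2,3)$, apart from a set with finitely many points in each bounded interval.

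Two questions remain. The first concerns the interval $(3/2,3)$. The proof of Theorem 1.1 applies wherever $M_1$ is elliptic and $a\notin\mathcal X$, but Remark 4.5 suggests a window of instability in which other periodic orbits would be needed.

The second is whether ergodicity also fails on $\mathcal X$. Resonances and zeros of the twist are expected in one-parameter families [13], so this is unlikely to follow from the fundamental orbit alone. For $n=1$ and $a=1$, where the orbit has been computed numerically [8], a validated evaluation of $\mathcal R(1)$ and $\mathcal D(1)$ would suffice if both are non-zero. Moser's twist theorem [14] would then also give orbital stability.
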